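\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[An Euler characteristic obstruction to Jacobi-finiteness]{An Euler Characteristic Obstruction to Jacobi-Finiteness of Quivers with Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
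Consider a connected quiver without loops in which the indegree of every vertex equals its outdegree. We show that it can carry a Jacobi-finite potential only if it has a double cover by oriented cycles with positive Euler characteristic. It follows that no $2$-acyclic $d$-regular quiver with $d\geq3$ has such a potential, and that the circulant quiver $Q_{2,n}$ has one only for $n=5$. Both ranges are optimal. The proof combines a weighted Golod--Shafarevich inequality with the cohomology of a toric moduli space of thin representations, and works over every field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky \cite{DWZ} lifted the quiver mutation underlying the cluster algebras of Fomin and Zelevinsky \cite{FZ} to quivers with potentials. To a potential $W$ on a quiver $Q$ they attach the \emph{completed Jacobian algebra} $\Jac(Q,W)$. When this algebra is finite-dimensional, $W$ is called \emph{Jacobi-finite}. This is the hypothesis under which Amiot's cluster category is Hom-finite \cite{Amiot}.

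Schr\"oer asked whether every $2$-acyclic quiver has a non-degenerate Jacobi-finite potential \cite[Question~4.55]{Schroer}. Chang and Tang \cite{CT} recently showed that the answer is no. Call a quiver \emph{$d$-regular} if $d$ arrows start and $d$ arrows end at every vertex. For $n\geq5$, let $Q_{2,n}$ be the quiver on $\Z/n\Z$ with arrows $i\to i+1$ and $i\to i+2$. By \cite[Theorem~1.3]{CT}, there is no Jacobi-finite potential on a $2$-acyclic $d$-regular quiver with $d\geq4$, nor on $Q_{2,n}$ with $n\geq10$. In the other direction, triangulations of closed surfaces give $2$-regular quivers with Jacobi-finite potentials \cite{Ladkani}. This leaves the following question.

\begin{question}\label{q:main}
Can a $2$-acyclic $3$-regular quiver admit a Jacobi-finite potential? For which $n$ does $Q_{2,n}$ admit one?
\end{question}

The method of \cite{CT} is a matrix form of the Golod--Shafarevich--Vinberg inequality \cite{GS,Vinberg}. It counts arrows and relations, and makes no use of the syzygy satisfied by the cyclic derivatives; see \cite[Remark~4.2]{CT}. On a quiver with one vertex this syzygy was exploited by Iyudu and Smoktunowicz \cite{ISm}, by Iyudu and Shkarin \cite{ISh}, and by Brown and Wemyss \cite[Appendix~A]{BW}. In particular, a potential of order at least three in three or more variables is never Jacobi-finite. Those arguments compare a generic potential with one whose potential complex is exact. On a general quiver there need not be such a potential.

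We answer Question~\ref{q:main} by a different route, which applies to all \emph{balanced} quivers, that is, quivers in which the indegree of each vertex equals its outdegree. A \emph{cycle double cover} of $Q$ is a list of simple oriented cycles, with repetitions allowed, such that each arrow lies on exactly two members of the list.

\begin{theorem}\label{thm:main}
Let $Q$ be a finite connected balanced quiver without loops. If $Q$ admits a Jacobi-finite potential over some field, then $Q$ has a cycle double cover $\mathcal C$ such that
\begin{equation}\label{eq:euler}
|Q_0|-|Q_1|+|\mathcal C|\geq1.
\end{equation}
\end{theorem}

Attaching a disc along each member of $\mathcal C$ turns $Q$ into a closed surface, possibly pinched at vertices, and \eqref{eq:euler} says that its Euler characteristic is positive. The theorem has the following consequences.

\begin{theorem}\label{thm:examples}
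Let $K$ be any field.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item No $2$-acyclic $d$-regular quiver with $d\geq3$ admits a Jacobi-finite potential. Neither does a $2$-acyclic $2$-regular quiver without oriented triangles.
\item The quiver $Q_{2,n}$ admits a Jacobi-finite potential if and only if $n=5$.
\item A $2$-acyclic balanced quiver with $n$ vertices that admits a Jacobi-finite potential has at most $3(n-1)$ arrows. For $K=\mathbb C$, this bound is attained for every $n\geq3$.
\end{enumerate}
\end{theorem}

Since $Q_{2,5}$ is $2$-regular, the bound $d\geq3$ is optimal over every field. The condition in Theorem~\ref{thm:main} is necessary but not sufficient, and we do not classify the $2$-regular quivers with a Jacobi-finite potential; see Remark~\ref{rem:limits}.

The proof studies \emph{thin} modules, which have dimension one at every vertex. If $W$ is Jacobi-finite, the deformations of an indecomposable thin module are governed by a finite-dimensional Jacobian algebra with one vertex, and a weighted Golod--Shafarevich inequality applies to it. If there is no such module, we find a decomposition into smaller balanced quivers and argue by induction. This dichotomy is modelled on the theorem of Borger, Kretschmer and Nill \cite{BKN}, which describes the Gorenstein polytopes with vanishing local $h^*$-polynomial in terms of joins. Necessary conditions for the existence of self-stable thin representations, in terms of cuts, were given by Descombes and Pioline \cite{DP}. We do not use the results of these two papers.

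Section~\ref{sec:prelim} contains notation and elementary lemmas. The weighted inequality and its application to thin modules are in Section~\ref{sec:gs}. In Section~\ref{sec:thin} we establish the dichotomy and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quivers with potentials and conventions}

Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver and $K$ a field. We compose paths from right to left, and write $\m$ for the arrow ideal of the completed path algebra $\widehat{KQ}$. A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles of length at least two. The cyclic derivative of a cycle $c$ is $\partial_ac=\sum_{c=paq}qp$. We denote by $\mathcal I(W)$ the closed ideal generated by all $\partial_aW$, and put $\Jac(Q,W)=\widehat{KQ}/\mathcal I(W)$. At every vertex $i$ we have the syzygy
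\begin{equation}\label{eq:syzygy}
\sum_{t(a)=i}a\,(\partial_aW)=\sum_{s(a)=i}(\partial_aW)\,a.
\end{equation}
A quiver is \emph{$2$-acyclic} if it has no oriented cycles of length one or two.

Since $\mathcal I(W)$ is closed, $W$ is Jacobi-finite if and only if $\m^N\subseteq\mathcal I(W)+\m^{N+1}$ for some $N$. This inclusion involves only the terms of $W$ of length at most $N+1$, and it persists under field extension. Hence, \emph{until the end of Section~\ref{sec:thin}, we assume that $K$ is algebraically closed and that potentials are finite sums}. The restriction of a Jacobi-finite potential to a full subquiver is Jacobi-finite, because its Jacobian algebra is a quotient of $\Jac(Q,W)$.

A \emph{module} is a finite-dimensional nilpotent representation $M=(M_i,M_a)$ of $Q$ on which all $\partial_aW$ vanish. A thin module is indecomposable exactly when the arrows acting nontrivially on it connect all the vertices.

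\begin{lemma}\label{lem:tree}
Let $T$ be a spanning tree of $Q$. Let $M$ be a representation with the same space at every vertex, on which the arrows of $T$ act as the identity. If $\partial_aW$ vanishes on $M$ for all $a\notin T$, then it does so for all $a$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:syzygy} at a leaf of $T$, remove that leaf, and repeat.
\end{proof}

\subsection{A complex attached to two modules}

The following complex is standard; it comes from the bimodule complex of a potential \cite{Ginzburg}. For modules $M$ and $N$, put
\begin{gather*}
C^0=C^3=\bigoplus_i\Hom_K(M_i,N_i),\\
C^1=\bigoplus_a\Hom_K(M_{s(a)},N_{t(a)}),\qquad
C^2=\bigoplus_a\Hom_K(M_{t(a)},N_{s(a)}).
\end{gather*}
Define
\[
(d^0\phi)_a=N_a\phi_{s(a)}-\phi_{t(a)}M_a,\qquad
(d^2\eta)_i=\sum_{t(a)=i}N_a\eta_a-\sum_{s(a)=i}\eta_aM_a.
\]
Let $(d^1\xi)_a$ be the upper right block of $\partial_aW$ on the representation where each arrow $b$ acts by $\left(\begin{smallmatrix}N_b&\xi_b\\0&M_b\end{smallmatrix}\right)$.

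By construction $d^1d^0=0$, and \eqref{eq:syzygy} gives $d^2d^1=0$. We write $C^\bullet(M,N)$ for this complex. Its cohomology in degrees $0$ and $1$ is $\Hom(M,N)$ and $\Ext^1(M,N)$. Under the trace pairing, $d^2$ is minus the transpose of the differential $d^0$ of $C^\bullet(N,M)$. Thus $H^3$ is dual to $\Hom(N,M)$.

\begin{lemma}\label{lem:euler}
If $Q$ is balanced and $\dim N_i$ is independent of $i$, then
\[
\dim\Hom(N,M)\geq\dim\Hom(M,N)-\dim\Ext^1(M,N).
\]
\end{lemma}

\begin{proof}
The hypotheses give $\dim C^1=\dim C^2$. So the Euler characteristic of the complex is zero, and $\dim H^3=\dim H^0-\dim H^1+\dim H^2$.
\end{proof}

\subsection{Circulations and weights}\label{subsec:weights}

A \emph{circulation} is a vector in $\R^{Q_1}$ whose inflow equals its outflow at every vertex. Let $L$ be the lattice of integral circulations and $L_+$ the monoid of its nonnegative elements. An oriented cycle defines an element of $L_+$. Every nonnegative circulation is a nonnegative combination of simple oriented cycles, with integer coefficients if it is integral.

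For $F\subseteq Q_1$, let $\one_F$ be its indicator vector, and put $\one=\one_{Q_1}$. Let $\beta(F)$ be the rank of the lattice of circulations supported on $F$. For connected $Q$ one has $\beta(Q_1)=|Q_1|-|Q_0|+1$. The quiver $Q/F$ is obtained by contracting all arrows of $F$. We call $F$ \emph{balanced} if $\one_F\in L$, and \emph{full} if $Q/F$ has no loops. The latter means that the components of $(Q_0,F)$ are full subquivers.

A \emph{weight} is a function $w:Q_1\to\R$. We extend it linearly and write $w(F)=w(\one_F)$. It is \emph{admissible} if $w(c)\geq1$ for every oriented cycle $c$. In that case $w$ is positive on nonzero nonnegative circulations, and is at least $1$ on $L_+\setminus\{0\}$. Put
\[
\kappa(F)=\beta(F)-2w(F).
\]

Suppose that $Q$ is balanced. Maximize $\sum_c\lambda_c$ over all expressions $\one=\sum_c\lambda_cc$, where $c$ runs over the simple oriented cycles and $\lambda_c\geq0$. The dual linear program minimizes $w(Q_1)$ over all admissible weights. A basic optimal solution and complementary slackness give an admissible weight $w$ and linearly independent simple oriented cycles $c_1,\dots,c_r$ with
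\begin{equation}\label{eq:optimal}
\one=\sum_{j=1}^r\lambda_jc_j,\qquad \lambda_j>0,\qquad w(c_j)=1.
\end{equation}
We call such a weight \emph{optimal}.

\subsection{Filtered vector spaces}

A filtration of a finite-dimensional space $V$ is given by a basis whose elements are assigned real \emph{orders}; the subspace $F^sV$ is spanned by the basis elements of order at least $s$. Let $\deg V$ be the sum of the orders. Subspaces, quotients, duals and spaces of linear maps carry induced filtrations, and
\[
\deg V=\deg V'+\deg(V/V'),\qquad \deg V^*=-\deg V,\qquad \deg\End_K(V)=0.
\]
We write $V\langle c\rangle$ for $V$ with all orders lowered by $c$. A linear map is \emph{filtered} if it sends $F^s$ into $F^s$ for all $s$. If $V\to V'$ is a filtered bijection, then $\dim F^sV\leq\dim F^sV'$ for all $s$, and hence $\deg V\leq\deg V'$.

\section{A weighted Golod--Shafarevich inequality}\label{sec:gs}

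\subsection{Potentials on one vertex}

For equal weights, the next result is the infinite-dimensionality statement of \cite{ISh}. We need it for arbitrary real weights, and we prove it by a duality argument that requires no genericity.

\begin{proposition}\label{prop:local}
Let $P$ be a potential in noncommuting variables $y_1,\dots,y_d$. Give $y_j$ a real weight $u_j$, and suppose that every monomial of $P$ has weight at least $1$. If the completed Jacobian algebra $\Lambda$ of $P$ is finite-dimensional, then
\[
d-2\sum_ju_j\leq1-\frac1{\dim\Lambda}.
\]
\end{proposition}

\begin{proof}
We first reduce to weights in $[0,1]$, using a familiar constraint on isolated singularities; compare \cite{KS}. For $s>0$, let $I=\{j\mid u_j\leq-s\}$. Make the variables commute and set $y_j=0$ for $j\notin I$. We obtain a finite-dimensional quotient of $K[[y_j\mid j\in I]]$ by the images of the $\partial_{y_k}P$, which lie in the maximal ideal. The image of $\partial_{y_k}P$ can be nonzero only if $P$ has a monomial made of $y_k$ and a nonempty collection of letters indexed by $I$. This forces $u_k\geq1+s$. By Krull's height theorem,
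\[
\#\{k\mid u_k\geq1+s\}\geq\#\{j\mid u_j\leq-s\}.
\]
Integrating over $s>0$ gives $\sum_j\max(u_j-1,0)\geq\sum_j\max(-u_j,0)$. So replacing every $u_j$ by the nearest point of $[0,1]$ does not increase $\sum_ju_j$. Every monomial of $P$ still has weight at least $1$: either it contains a letter of new weight $1$, or none of its letters has lost weight. We therefore assume $0\leq u_j\leq1$.

Let $F^s\Lambda$ be the span of the words of weight at least $s$. Put $\ell=\dim\Lambda$ and $\delta=\deg\Lambda\geq0$. Let $E=\End_K(\Lambda)$, with its induced filtration. The trace pairing identifies $E$ with $E^*$ as a filtered space. Filter the first terms of $C^\bullet(\Lambda,\Lambda)$ by
\[
C^0=E,\qquad C^1=\bigoplus_jE\langle u_j\rangle,\qquad
C^2=\bigoplus_jE\langle1-u_j\rangle=(C^1)^*\langle1\rangle.
\]
Then $d^0$ is filtered. So is $d^1$, because the monomials of $\partial_{y_j}P$ have weight at least $1-u_j$.

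Let $B\subseteq C^1$ be the image of $d^0$. We claim that
\begin{equation}\label{eq:B}
\dim B=\ell^2-\ell,\qquad \deg B=-\delta.
\end{equation}
The kernel of $d^0$ consists of the right multiplications, and is isomorphic to $\Lambda$ as a filtered space. It is therefore enough to show that each $\xi\in B\cap F^sC^1$ has a preimage in $F^sE$. Choose a preimage $\phi$, and subtract a right multiplication so that $\phi(1)=0$. We have
\[
\phi(y_jv)=y_j\phi(v)-\xi_j(v),\qquad \xi_j\in F^{s+u_j}E.
\]
By induction on length, $\phi$ sends each word of weight $t$ into $F^{s+t}\Lambda$. Thus $\phi\in F^sE$, which proves \eqref{eq:B}.

Put $U=C^1/B$. Since $\Ext^1_\Lambda(\Lambda,\Lambda)=0$, the map $d^1$ embeds $U$ in $\ker d^2$. As $d^2$ is minus the transpose of $d^0$, we have $\ker d^2=B^\perp=U^*\langle1\rangle$. Comparing dimensions, we see that $d^1$ induces a filtered bijection $U\to U^*\langle1\rangle$. Hence $2\deg U+\dim U\leq0$. By \eqref{eq:B},
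\[
\deg U=\delta-\ell^2\sum_ju_j,\qquad \dim U=(d-1)\ell^2+\ell.
\]
Therefore $\ell^2\bigl(d-1-2\sum_ju_j\bigr)\leq-\ell-2\delta\leq-\ell$.
\end{proof}

\subsection{Deformations of a thin module}

A thin module allows us to contract the quiver to one vertex. Jacobi-finiteness need not survive such a contraction in general, but it does when the quiver is balanced.

\begin{theorem}\label{thm:thin-bound}
Let $Q$ be connected and balanced, and let $W$ be Jacobi-finite. If there is an indecomposable thin module, then $\kappa(Q_1)<1$ for every admissible weight $w$.
\end{theorem}

\begin{proof}
Let $X$ be such a module, and let $G=\{a\mid X_a\neq0\}$. This set connects all vertices. It contains no oriented cycle, because $X$ is nilpotent.

\emph{Step 1: contraction.}
Consider the functions $h:Q_0\to\R$ that vanish at a fixed vertex and satisfy
\[
u_a:=w(a)+h(s(a))-h(t(a))\leq0\qquad(a\in G).
\]
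They form a polyhedron, which is nonempty since $G$ is acyclic and contains no line since $G$ is connected. Choose $h$ to be one of its vertices. Then $u_a=0$ on some spanning tree $T\subseteq G$. After a change of bases, $X_a=1$ for $a\in T$.

Introduce a variable $y_a$ of weight $u_a$ for each $a\notin T$. Let $P$ be obtained from $W$ by the substitution
\begin{equation}\label{eq:subst}
a\longmapsto1\quad(a\in T),\qquad a\longmapsto X_a+y_a\quad(a\notin T).
\end{equation}
For $a\notin T$, this substitution takes $\partial_aW$ to $\partial_{y_a}P$. All cycles and all $\partial_aW$ vanish on $X$, so $P$ has no constant or linear terms. Each monomial of $P$ arises from a cycle $c$ by deleting some arrows of $G$. Its weight is therefore at least $u(c)=w(c)\geq1$. There are $\beta(Q_1)$ variables, and since $Q$ is balanced,
\[
\sum_{a\notin T}u_a=\sum_{a\in Q_1}u_a=w(Q_1).
\]
By Proposition~\ref{prop:local}, it remains to prove that the completed Jacobian algebra $\Lambda$ of $P$ is finite-dimensional.

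\emph{Step 2: a functor.}
Given a finite-dimensional nilpotent $\Lambda$-module $N$, let $\Phi(N)$ be the representation with $N$ at every vertex and with arrows acting by \eqref{eq:subst}. It satisfies the relations by Lemma~\ref{lem:tree}. It is nilpotent, because every path of length $|Q_0|$ contains an arrow outside $G$. The functor $\Phi$ is exact and fully faithful.

For a module $Z$, put
\[
\theta(Z)=\sum_{a\in T}\bigl(\dim Z_{s(a)}-\dim Z_{t(a)}\bigr).
\]
This is a stability parameter in the sense of King \cite{King}. If $Z\subseteq\Phi(N)$, then $Z_{s(a)}\subseteq Z_{t(a)}$ for $a\in T$. Hence $\theta(Z)\leq0$, with equality exactly when $Z=\Phi(N')$ for a submodule $N'\subseteq N$.

Let $\mathcal F$ be the class of modules all of whose submodules satisfy $\theta\leq0$. It is closed under submodules and extensions, and contains every $\Phi(N)$. The kernel and the image of a map from $\Phi(N)$ to a member of $\mathcal F$ both have $\theta\leq0$, and the two values add up to zero. So the kernel has the form $\Phi(N')$, and the image is isomorphic to $\Phi(N/N')$.

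\emph{Step 3: finiteness.}
Let $A=\Jac(Q,W)$. There is a smallest submodule $A'\subseteq A$ such that $M=A/A'$ lies in $\mathcal F$. Every map $\phi:A'\to Z$ with $Z\in\mathcal F$ is zero, since $A/\ker\phi$ also lies in $\mathcal F$. It follows that $\Hom(M,Z)\cong Z$ and $\Ext^1(M,Z)=0$ for $Z\in\mathcal F$. Lemma~\ref{lem:euler} now gives
\[
\dim\Hom(\Phi(N),M)\geq|Q_0|\dim N.
\]

As $M$ is finite-dimensional, the sum of the images of all maps $\Phi(N)\to M$, over all $N$, is the image of a single such map. By Step~2 it is isomorphic to $\Phi(N_0)$ for some $N_0$. Thus $\Hom(\Phi(N),M)\cong\Hom_\Lambda(N,N_0)$ for every $N$. Take $N=\Lambda/\mathfrak n^k$, where $\mathfrak n$ is the maximal ideal of $\Lambda$. This module is cyclic, so
\[
|Q_0|\dim(\Lambda/\mathfrak n^k)\leq\dim N_0\qquad(k\geq1).
\]
Since $\Lambda$ is complete, it is finite-dimensional.
\end{proof}

\section{Thin modules and cycle double covers}\label{sec:thin}

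Throughout this section $Q$ is connected, balanced and without loops. In particular it is strongly connected. We fix an optimal weight $w$ and a decomposition \eqref{eq:optimal}, and put $d=\beta(Q_1)$. Most of the section is devoted to the following dichotomy, in which $W$ need not be Jacobi-finite.

\begin{theorem}\label{thm:dichotomy}
For every potential $W$, either there is an indecomposable thin module, or there is a full balanced set $F\subsetneq Q_1$ with $\kappa(F)=\kappa(Q_1)+1$.
\end{theorem}

\subsection{A toric moduli space}

We use a toric quiver variety in the sense of Hille \cite{Hille}; see \cite[Chapter~7]{CLS} for toric varieties of polyhedra. Fix a root vertex. Let $\Pi$ be the polyhedron of all $x\in\R_{\geq0}^{Q_1}$ whose inflow exceeds the outflow by $1$ at every other vertex. Its recession cone is generated by $L_+$.

The vertices of $\Pi$ correspond to the spanning trees $T$ directed away from the root, and the vertex belonging to $T$ has support exactly $T$. The coordinate forms $x_a$ with $a\notin T$ are a basis of the dual lattice $L^*$. Hence the normal fan $\Sigma$ of $\Pi$ is smooth, and its maximal cones are generated by these bases. Its support is the convex cone generated by all the forms $x_a$. We write $\Pi_\gamma$ for the face of $\Pi$ corresponding to $\gamma\in\Sigma$.

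Let $Y$ be the toric variety of $\Sigma$. It is smooth of dimension $d$, and the natural map $\pi:Y\to\Spec K[L_+]$ is proper. The chart of $Y$ belonging to $T$ is the affine space of thin representations $X$ with $X_a=1$ for $a\in T$. On this chart, the character of $m\in L$ is $\chi^m=\prod_{a\notin T}X_a^{m_a}$.

The torus action grades the cohomology of the sheaves $\Omega^k_Y$ by $L$. We estimate the graded pieces using Ishida's complex \cite{Ishida}; closely related computations appear in \cite{Oda,Mavlyutov}.

\begin{lemma}\label{lem:toric}
Suppose that $H^q(Y,\Omega^k_Y)_m\neq0$. Then $m\in L_+$. Moreover, if $F$ is the support of $m$ and $b=\beta(F)$, then $k\leq q+b$, and there is a set $R\subseteq Q_1\setminus F$ of $d-b-q$ arrows that meets every oriented cycle of $Q/F$, including the loops.
\end{lemma}

\begin{proof}
Let $V(\gamma)$ be the orbit closure of $\gamma\in\Sigma$. Ishida's complex is a resolution of $\Omega^k_Y$ whose term in degree $q$ is
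\[
\bigoplus_{\dim\gamma=q}\textstyle\bigwedge^{k-q}(\gamma^\perp\cap L)\otimes\mathcal O_{V(\gamma)}.
\]
Its differentials are signed contractions with the primitive generators of rays \cite[\S8.2]{CLS}. For smooth $Y$ it is exact in any characteristic: on a chart, and summed over $k$, it is a tensor product of copies of the residue sequence of $(\mathbb A^1,0)$.

The variety $V(\gamma)$ is the toric variety of $\Pi_\gamma$, so its fan has convex support. Therefore $\mathcal O_{V(\gamma)}$ has no higher cohomology, by Demazure vanishing \cite[Theorem~9.2.3]{CLS}, whose proof is valid over any field. Its global sections have the basis $\chi^m$, $m\in L_+\cap\gamma^\perp$. It follows that $m\in L_+$, and that $H^q(Y,\Omega_Y^k)_m$ is the cohomology in degree $q$ of
\begin{equation}\label{eq:ishida}
\bigoplus_{\gamma\in\Sigma_m}\textstyle\bigwedge^{k-\dim\gamma}(\gamma^\perp\cap L)\otimes K,
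\qquad \Sigma_m=\{\gamma\in\Sigma\mid\gamma\subseteq m^\perp\}.
\end{equation}
The fan $\Sigma_m$ subdivides the cone $\Gamma$ generated by the $x_a$ with $a\notin F$, and $\dim\Gamma=d-b$.

We shell this fan. Choose a general $\xi$ in the relative interior of $\Gamma$. For a maximal cone $\sigma$ of $\Sigma_m$, label its rays by arrows outside $F$ and write $\xi=\sum_a\xi_ax_a$, summed over these labels. All $\xi_a$ are nonzero. Let $\sigma_-$ be the face of $\sigma$ generated by the rays with $\xi_a<0$. If $v$ is in the relative interior of $\gamma\in\Sigma_m$ and $\varepsilon>0$ is small, then $v+\varepsilon\xi$ lies in the relative interior of exactly one maximal cone $\sigma$. This happens precisely when $\sigma_-\subseteq\gamma\subseteq\sigma$. So the intervals $[\sigma_-,\sigma]$ partition $\Sigma_m$.

Extend $\xi$ to an affine function on $\Pi$, and let $\rho(\gamma)$ be its minimum on $\Pi_\gamma$. For $\gamma\in[\sigma_-,\sigma]$, this minimum is attained exactly on $\Pi_\sigma$. Hence $\gamma\subseteq\gamma'$ implies $\rho(\gamma)\leq\rho(\gamma')$, with equality only if the two cones lie in the same interval. Thus $\rho$ filters \eqref{eq:ishida}, and the graded pieces are direct sums of the complexes indexed by single intervals.

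Fix $\sigma$, and choose a basis of $L^*$ containing its ray generators. Summed over $k$, the complex of $[\sigma_-,\sigma]$ is the tensor product of $\bigwedge(\sigma^\perp\cap L)\otimes K$ with one factor for each ray of $\sigma$. A ray of $\sigma_-$ contributes $K$ in bidegree $(k,q)=(1,1)$. Any other ray contributes a surjection $K\oplus Ke\to K$, whose kernel is $K$ in bidegree $(0,0)$. Since $\sigma^\perp$ has dimension $b$, cohomology occurs only for $q=\dim\sigma_-$ and $0\leq k-q\leq b$.

Choose $\sigma$ with these properties, and let $R$ be the set of labels with $\xi_a>0$. Then $|R|=d-b-q$. An oriented cycle of $Q/F$ lifts to a circulation $z$ of $Q$ that is nonnegative and not identically zero outside $F$. As $\xi$ is a strictly positive combination of all $x_a$ with $a\notin F$, we have $\xi(z)>0$. So the cycle contains an arrow of $R$.
\end{proof}

\subsection{Proof of the dichotomy}

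\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume that there is no indecomposable thin module. Replacing each cycle $c$ in $W$ by $\chi^c$ gives a regular function $f$ on $Y$. On the chart of $T$ we have $\partial f/\partial X_a=(\partial_aW)(X)$ for $a\notin T$. Let $0\in\Spec K[L_+]$ be the point at which all $\chi^m$ with $m\neq0$ vanish. The representations in $\pi^{-1}(0)$ are nilpotent. By Lemma~\ref{lem:tree}, a zero of $df$ in $\pi^{-1}(0)$ would be an indecomposable thin module. So there is no such zero.

\emph{Step 1: a nonzero cohomology group.}
Since $\pi$ is proper, there is $g\in K[L_+]$ with $g(0)=1$ such that $df$ has no zero on $\{g\neq0\}$. The Koszul complex $(\Omega_Y^\bullet,df\wedge)$ is exact on this open set. Its hypercohomology on $Y$ therefore vanishes after $g$ is inverted.

Because $Q$ is balanced, $\one$ lies in $L$. The product of $\chi^{\one}$ with an invariant volume form on the torus is a nonzero global form $\omega\in H^0(Y,\Omega^d_Y)_{\one}$. Indeed, on each chart it equals $\pm\bigwedge_{a\notin T}dX_a$. For some $N$, the form $g^N\omega$ is then a coboundary in the \v Cech double complex of $(\Omega_Y^\bullet,df\wedge)$ for the covering by charts.

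The terms of this double complex are graded by $L$. The \v Cech differential preserves the form degree $k$ and the degree $m\in L$. The map $df\wedge$ raises $k$ by $1$, and raises $w(m)$ by at least $1$. Hence the components with $w(m)-k>w(Q_1)-d$ form a subcomplex. It contains $g^N\omega-\omega$, so $\omega$ is a coboundary in the quotient.

The first page of the spectral sequence of the quotient consists of the groups $H^q(Y,\Omega^k_Y)_m$ with $w(m)-k\leq w(Q_1)-d$. The form $\omega$ is a nonzero element of this page in position $(k,q)=(d,0)$, and it does not survive. So one of these groups is nonzero with $k+q=d-1$. For this group,
\begin{equation}\label{eq:low}
q+1\leq w(Q_1)-w(m).
\end{equation}
Take $F$, $b$ and $R$ from Lemma~\ref{lem:toric}. The inequality $d-1-q=k\leq q+b$ reads
\begin{equation}\label{eq:R}
|R|=d-b-q\leq q+1.
\end{equation}

\emph{Step 2: comparison with the optimal decomposition.}
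Call a cycle $c_j$ in \eqref{eq:optimal} \emph{inner} if all its arrows are in $F$, and \emph{outer} otherwise. Put
\[
\mu=\sum_{c_j\text{ outer}}\lambda_j,\qquad
z=m-\sum_{c_j\text{ inner}}\lambda_jc_j.
\]
We have $m\geq\one_F\geq\sum_{\text{inner}}\lambda_jc_j$, so $z$ is a nonnegative circulation. Also $w(Q_1)-w(m)=\mu-w(z)$. An outer cycle maps to a nonempty closed walk in $Q/F$, and hence meets $R$. Together with \eqref{eq:low} and \eqref{eq:R}, this gives
\[
q+1\leq\mu-w(z)\leq\mu\leq\sum_j\lambda_j\,|c_j\cap R|=|R|\leq q+1.
\]
All these inequalities are therefore equalities.

In particular $z=0$, so $m=\one_F=\sum_{\text{inner}}\lambda_jc_j$. Thus $F$ is balanced, and no outer cycle uses an arrow of $F$. Moreover, each outer cycle meets $R$ exactly once. Suppose that $a$ is a loop of $Q/F$. It lies on an outer cycle, which has at least two arrows because $Q$ has no loops. The image of this cycle in $Q/F$ consists of $a$ and a nonempty closed walk on other arrows. Both meet $R$, a contradiction. Hence $F$ is full.

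Finally, $d-b=2q+1$ and $w(Q_1)-w(F)=q+1$. So $F\neq Q_1$ and $\kappa(F)=\kappa(Q_1)+1$.
\end{proof}

\subsection{Proof of the main theorem}

The last ingredient is combinatorial.

\begin{lemma}\label{lem:half}
If $\kappa(F)<1$ for every full balanced set $F\subseteq Q_1$, then every $\lambda_j$ in \eqref{eq:optimal} equals $\frac12$ or $1$.
\end{lemma}

\begin{proof}
Number the cycles so that $\lambda_j<1$ exactly for $j\leq p$. A cycle with coefficient $1$ shares no arrow with any other $c_j$. So the union $F_0$ of $c_1,\dots,c_p$ satisfies $\one_{F_0}=\sum_{j\leq p}\lambda_jc_j$, and each arrow of $F_0$ lies on at least two of these cycles. Therefore
\[
z=\sum_{j\leq p}c_j-2\cdot\one_{F_0}=\sum_{j\leq p}(1-2\lambda_j)c_j
\]
belongs to $L_+$. If $z=0$, linear independence proves the lemma. Otherwise, since $p\leq\beta(F_0)$,
\[
1\leq w(z)=p-2w(F_0)\leq\kappa(F_0).
\]

We enlarge $F_0$ to a full set. Let $F$ be a union of $F_0$ and some of the cycles $c_j$ with $j>p$. If $Q/F$ has a loop $a$, then $a$ lies on a further cycle $c_j$ with $j>p$, which has no arrow in $F$. The image of $c_j$ in $Q/F$ consists of $a$ and a nonempty closed walk on other arrows. Adding $c_j$ to $F$ thus raises $\beta(F)$ by at least $2$ and $w(F)$ by $1$, and does not decrease $\kappa(F)$. Repeating this, we reach a full balanced set with $\kappa\geq1$, contrary to the hypothesis.
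\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|Q_0|$. For one vertex, the empty list will do.

Let $F\subsetneq Q_1$ be full and balanced. Each component $Q'$ of $(Q_0,F)$ is a connected balanced full subquiver with fewer vertices than $Q$, and it inherits a Jacobi-finite potential. By induction it has a cycle double cover $\mathcal C'$ with $|\mathcal C'|\geq\beta(Q'_1)$. Since $w$ is admissible, $2w(Q_1')\geq|\mathcal C'|$. Summing over the components gives $\kappa(F)\leq0$.

If there is an indecomposable thin module, then $\kappa(Q_1)<1$ by Theorem~\ref{thm:thin-bound}. If there is none, Theorem~\ref{thm:dichotomy} and the previous paragraph give $\kappa(Q_1)\leq-1$. In either case Lemma~\ref{lem:half} applies.

Let $\mathcal C$ be the list containing each $c_j$ exactly $2\lambda_j$ times. It is a cycle double cover, and $|\mathcal C|=2w(Q_1)$. Hence $\beta(Q_1)-|\mathcal C|=\kappa(Q_1)$ is an integer smaller than $1$. This is \eqref{eq:euler}.
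\end{proof}

\section{Consequences and examples}\label{sec:examples}

The field $K$ is now arbitrary. Theorem~\ref{thm:main} is most easily applied in the following form.

\begin{corollary}\label{cor:weights}
Let $Q$ be a connected balanced quiver without loops that admits a Jacobi-finite potential. Then
\[
|Q_1|-|Q_0|+1\leq2w(Q_1)
\]
for every admissible weight $w$. In particular, if all oriented cycles have length at least $g\geq3$, then
\[
|Q_1|\leq\frac g{g-2}\,\bigl(|Q_0|-1\bigr).
\]
\end{corollary}

\begin{proof}
The double cover in Theorem~\ref{thm:main} satisfies $|\mathcal C|\leq\sum_{c\in\mathcal C}w(c)=2w(Q_1)$. For the second claim, take $w=1/g$.
\end{proof}

\subsection{Regular quivers and the family $Q_{2,n}$}

\begin{proposition}\label{prop:regular}
Let $Q$ be a $2$-acyclic $d$-regular quiver. If $d\geq3$, or if $d=2$ and $Q$ has no oriented triangle, then $Q$ admits no Jacobi-finite potential.
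\end{proposition}

\begin{proof}
We may pass to a connected component. As $|Q_1|=d\,|Q_0|$, the claim follows from Corollary~\ref{cor:weights} with $g=3$ and $g=4$, respectively.
\end{proof}

\begin{proposition}\label{prop:circulant}
Over every field, $Q_{2,n}$ admits a Jacobi-finite potential if and only if $n=5$.
\end{proposition}

\begin{proof}
Give the arrows $x_i:i\to i+1$ weight $1/n$ and the arrows $y_i:i\to i+2$ weight $2/n$. This weight is admissible and has total $3$. By Corollary~\ref{cor:weights}, a Jacobi-finite potential can exist only if $n+1\leq6$.

Let $n=5$, and put $x=\sum_ix_i$ and $y=\sum_iy_i$. We lift potentials of type $D$ in two variables; compare \cite{BW}. If $\operatorname{char}K\neq2$, take
\[
W=xy^2+(x_4x_3x_2x_1x_0)^2.
\]
Summing the derivatives with respect to the $y_i$, and then those with respect to the $x_i$, gives $xy+yx=0$ and $y^2=-2x^9$ in the Jacobian algebra. So $y$ both commutes and anticommutes with $y^2$. Hence $y^3=0$ and $x^{18}=0$.

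If $\operatorname{char}K=2$, take $W=xy^2+\varphi y$, where $\varphi=x^3+x^8$. The first sum of derivatives gives $yx=xy+\varphi$, whence $yx^j=x^jy+jx^{j-1}\varphi$. The second gives
\[
0=y^2+\sum_{i+j=2}x^iyx^j+\sum_{i+j=7}x^iyx^j=y^2+x^2y+x^4+x^9.
\]
Taking the commutator with $y$, we get $x^8\varphi=x^{11}(1+x^5)=0$. Hence $x^{11}=0$.

In both cases the image of $KQ$ in the Jacobian algebra is spanned by the elements $e_ix^ay^b$ with $a<18$ and $b<2$, where $e_i$ is the trivial path at $i$. This image is dense and finite-dimensional, so it is the whole algebra.
\end{proof}

\subsection{Balanced quivers with the largest number of arrows}

\begin{proposition}\label{prop:sharp}
For every $n\geq3$ there is a connected $2$-acyclic balanced quiver with $n$ vertices and $3(n-1)$ arrows that admits a Jacobi-finite potential over $\mathbb C$.
\end{proposition}

\begin{proof}
Put $r=n-1$. We begin with an auxiliary quiver $Q'$. Its vertices are $p,q,v_1,\dots,v_r$, where $v_1=v_2$ and the others are distinct. Its arrows are $x,y:p\to q$, together with $b_i:q\to v_i$ and $c_i:v_i\to p$ for $1\leq i\leq r$. Set $\ell_1=x$, $\ell_2=y$ and $\ell_j=x+jy$ for $j\geq3$. Put $z_1=b_1yc_1$ and $z_j=b_jxc_j$ for $j\geq2$, and let
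\[
W=\sum_{j=1}^rb_j\ell_jc_j+z_1z_2.
\]
We have $\partial_{b_1}W=xc_1+yc_1z_2$ and $\partial_{c_1}W=b_1x+z_2b_1y$. Hence $z_1z_2=-b_1xc_1=z_2z_1$ in $\Jac(Q',W)$. The associated graded algebra for the $\m$-adic filtration therefore satisfies $z_1z_2=z_2z_1$, as well as
\[
\ell_jc_j=b_j\ell_j=0,\qquad
c_1b_1+\sum_{j\geq3}c_jb_j=c_2b_2+\sum_{j\geq3}j\,c_jb_j=0.
\]

We compute in this graded algebra. Any two of the $\ell_j$ span the same space as $x$ and $y$, so $b_ixc_j=b_iyc_j=0$ for $i\neq j$. Thus every path of length three starting at one of the $v_j$ is a multiple of some $z_i$. Each $c_jb_j$ is a combination of the $c_ib_i$ with $i\neq j$, which gives $z_j^2=0$. Two distinct $z_j$ are composable only if they are $z_1$ and $z_2$, and these commute. So every product of three of the $z_j$ is zero, and all paths of length $11$ vanish. Hence $W$ is Jacobi-finite.

Let $D=\dim\Jac(Q',W)$. For a potential $W'$, consider the condition
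\[
\dim\widehat{\mathbb CQ'}/\bigl(\mathcal I(W')+\m^{D+1}\bigr)\leq D.
\]
It is Zariski open in finitely many coefficients of $W'$, and it holds for $W$. It implies Jacobi-finiteness, since two consecutive ideals $\mathcal I(W')+\m^k$ must then coincide. By \cite[Corollary~7.4]{DWZ}, every potential outside a certain countable union of hypersurfaces is non-degenerate. So $Q'$ has a non-degenerate Jacobi-finite potential. Mutation preserves Jacobi-finiteness \cite[Corollary~6.6]{DWZ}, and hence every quiver mutation equivalent to $Q'$ has a Jacobi-finite potential.

Mutate $Q'$ once at each of $v_2,\dots,v_r$. The resulting quiver has $r$ arrows $q\to p$, together with one arrow $p\to v_j$ and one arrow $v_j\to q$ for each $1\leq j\leq r$. It is balanced and $2$-acyclic, and it has $3r$ arrows.
\end{proof}

For these quivers a cycle double cover has at most $2(n-1)$ members, so the constant $1$ in \eqref{eq:euler} is also optimal.

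Parts (i) and (ii) of Theorem~\ref{thm:examples} are Propositions~\ref{prop:regular} and~\ref{prop:circulant}. Part (iii) follows from Corollary~\ref{cor:weights}, applied to each connected component, and Proposition~\ref{prop:sharp}.

\begin{remark}\label{rem:limits}
The converse of Theorem~\ref{thm:main} is false. Take a connected $2$-acyclic quiver $Q'$ with no Jacobi-finite potential, and complete each arrow to an oriented triangle through a new vertex. The new quiver is balanced, and listing each of these triangles twice gives a cycle double cover with Euler characteristic $|Q'_0|$. Yet it has no Jacobi-finite potential, because $Q'$ is a full subquiver.

The hypothesis that $Q$ is balanced cannot be omitted from Theorem~\ref{thm:examples}(iii). The oriented triangle with arrow multiplicities $a$, $b$ and $ab$ is mutation equivalent to an acyclic quiver, and so has a Jacobi-finite potential for all $a$ and $b$. For quivers that are not balanced, Theorem~\ref{thm:main} can be applied to balanced full subquivers. It does not replace the criterion of \cite[Theorem~4.5]{CT}, which needs no such hypothesis.
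\end{remark}

\end{document}
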